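# A Square-Root Law for Hierarchical Cooperative Caching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *hierarchical cooperative caching*, machines at the leaves of a tree of depth $d$ pool their caches, and a machine reading a file pays the distance to the nearest copy. An on-line strategy has *blowup* $b$ if its caches are $b$ times as large as those of the off-line optimum. Li, Plaxton, Tiwari and Venkataramani showed that blowup $O(d)$ permits a constant competitive ratio, and that blowup $b$ forces a ratio of $\Omega(\log(d/b))$.

We determine the trade-off. For every $b\ge 56$, the best competitive ratio is
$$\Theta\bigl(1+\sqrt{d/b}\,\bigr).$$
The upper bound is achieved by a deterministic strategy, and the lower bound holds for randomized strategies. For $n$ equal caches and constant blowup $b\ge56$, the best ratio is $\Theta(\sqrt{\log n})$, whatever the depth.

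The strategy extends to distributed paging with reads and writes. On any network of $n$ equal caches it gives a randomized $O(\log^{3/2}n)$-competitive strategy with constant blowup.

---

The problem, the results and earlier work are described in §1. The upper bound is proved in §2 and the lower bound in §3. Some remaining questions are collected in §4.

## 1 Introduction

For a single cache, extra memory compensates for not knowing the future. With twice the memory of the optimum, "least recently used" pays at most about twice the optimal cost [ST85]. The same guarantee is attainable when files have different costs and sizes [You94, CI97, You02]. A network of caches must also decide where to keep each file and how many copies to keep. We ask how much extra memory helps in that setting.

We use the model of Li, Plaxton, Tiwari and Venkataramani [LPTV06].

- A *hierarchy* is a rooted tree of depth $d$ whose $n$ leaves are *machines*. A node counts as lying under itself and as its own ancestor.
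- Each internal node $v$ has a *diameter* $\Delta(v)>0$, no smaller than those of its children. Machines have diameter 0. The distance between two machines is the diameter of their lowest common ancestor.
- Machine $x$ has *capacity* $k(x)\ge1$. We write $k(v)$ for the total capacity under $v$.
- There are finitely many files. File $f$ has a *size* $s(f)\in(0,1]$ and a positive *penalty* $\pi(f)\ge\Delta(\mathrm{root})$.
- *Fetching* $f$ at $x$ costs $s(f)$ times the distance from $x$ to the nearest cached copy. It costs $s(f)\pi(f)$ if there is no copy.
- A *request* $(x,f)$ is served by fetching $f$ at $x$. Between requests, a strategy may delete copies for free, and may add a copy to any machine by fetching it there. All caches start empty.
- OPT is the cheapest off-line strategy that never stores more than $k(x)$ at any machine $x$. A strategy has *blowup* $b$ if it never stores more than $b\,k(x)$.
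- A strategy is *$r$-competitive* if its expected cost on every fixed request sequence is at most $r$ times OPT's cost, plus a constant independent of the sequence.

Li et al. give a deterministic strategy with constant ratio and blowup $O(d)$. They also show that on some hierarchies every randomized strategy with blowup $b$ has ratio $\Omega(\log(d/b))$. This identifies the blowup needed for a constant ratio, but leaves open the ratio attainable with less. For constant blowup we know of no earlier upper bound that depends on $d$ alone.

### 1.1 A strategy for small blowup

Let
$$D=\min\Bigl\{d,\ \ln\frac{k(\mathrm{root})}{\min_x k(x)}\Bigr\}.$$
For equal capacities, $D\le\ln n$. In §2 we give a deterministic strategy, LEASE, that is $O(1+\sqrt{D/b})$-competitive with any blowup $b\ge56$.

Every copy held by LEASE belongs to a *lease*, which is a promise to keep the file somewhere under a particular node. Leases pay rent when memory under their node is scarce. A lease that has paid enough is replaced by a weaker promise at the parent. Each node decides what share of its files goes to each child.

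The difficulty is that losses at successive levels multiply, so each level can afford a factor of only $1+O(1/d)$. A node that shifts its shares at speed $1/d$ achieves this, but it reacts too slowly to give a ratio much below $d$. Our nodes move at speed proportional to $1/d+\xi^2$, where $\xi$ is the relative deviation of a share from the capacity-proportional split. The time needed to react is then $\int d\xi/(1/d+\xi^2)=O(\sqrt d)$. The additional movement is paid for by a variance term. These terms telescope down the tree, because OPT cannot fill any subtree beyond its capacity.

Several ingredients come from earlier work.

- Evicting by accumulated rent is the method of Young's GreedyDual [You94] and its extensions to files of different sizes [CI97, You02].
- Passing the cost of a subtree's strategy to its parent as a loss is standard for task systems on trees [BBBT97, FM03].
- Our rule at a node is a form of mirror descent; compare [BCLL19].
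- Predictors that stay close to a default until discounted evidence accumulates are due to Kapralov and Panigrahy [KP11]. Daniely and Mansour [DM19] use them with switching costs.

Korupolu, Plaxton and Rajaraman [KPR01] study the static placement problem for hierarchies. Bansal, Eliáš, Jeż and Koumoutsos [BEJK17] study extra servers for the $k$-server problem on trees of bounded depth.

We also apply LEASE to *distributed paging* [BFR95], in which the network is arbitrary and files may be written. Awerbuch, Bartal and Fiat [ABF98] give a strategy whose ratio and blowup are both polylogarithmic in the size and diameter of the network. For equal capacities we obtain a centralized, randomized strategy with ratio $O(\log^{3/2}n)$ and constant blowup.

### 1.2 A matching lower bound

In §3 we show that every randomized strategy with blowup $b$ has ratio $\Omega(\sqrt{d/b})$ on a complete binary hierarchy with equal capacities. This is exponentially larger than the bound of [LPTV06].

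As in [LPTV06], files belonging to many levels compete for the space along one root-to-leaf path. We choose this path by independent random processes, one for each level. The off-line strategy knows which child each process will favor, and moves files away from that child. The advantage gained from such random fluctuations was used for task systems in [KRR94, BKRS00]. Here the off-line strategy has little spare room, so it moves only a small fraction of its files at each level, and its advantage builds up over many levels.

## 2 LEASE

We first set up the accounting and the rule used at a single node. We then state LEASE and analyze it. All constants hidden in $O(\cdot)$ are absolute.

### 2.1 Entries, blocks and shares

Round each diameter up to a power of 4, and merge each internal node into its parent if their diameters are then equal. Raise each penalty, if necessary, to $4\Delta(\mathrm{root})$. This multiplies every cost by a factor between 1 and 16, and does not increase $D$. We may therefore assume it has been done.

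- The *weight* $w(v)$ of a non-root node is the diameter of its parent. For file $f$, the weight of the root is $\pi(f)$. Weights fall by a factor of at least 4 from parent to child.
- For a given strategy, $f$ is *present* at $v$ while some machine under $v$ holds it. It is also present for the instant at which it is requested under $v$.
- An *entry* occurs when $f$ becomes present at $v$, and an *exit* when it ceases to be. Each has *price* $s(f)w(v)$.

**Lemma 2.1.** *For any strategy, the total price of the entries lies between its cost and $4/3$ times its cost. For each node and file there are no more exits than entries.*

**Proof.** Consider a fetch of $f$ at a machine $x$ that does not hold it. Let $u$ be the highest ancestor of $x$ at which $f$ is absent. The fetch costs $s(f)w(u)$. It causes an entry at each node from $x$ to $u$, and the weights of these nodes sum to at most $\frac43w(u)$. The last claim holds because caches start empty. ∎

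Next we divide the tree into parts that will use separate memory.

- Put $g=\lfloor b/56\rfloor$, $h=1+D/g$ and $\varepsilon=1/h$.
- For a child $c$ of $v$, put $u_c=k(c)/k(v)$. Put $\beta_v=1-\max_c u_c$.
- Let $B(v)$ be the sum of $\beta$ over the proper ancestors of $v$. The *layer* of $v$ is $\lfloor B(v)/h\rfloor$.
- A *block* is a connected component of a layer. Siblings lie in the same layer. A node is *inner* if it has children and they lie in its block. Otherwise it is a *terminal*.

Since $\beta_v\le\min\{1,\ln(k(v)/k(c))\}$ for every child $c$, we have $B(v)\le D$. Hence there are at most $g$ layers. A machine lies under at most one terminal of each layer.

Each inner node $v$ keeps a number $\xi_c\in[-1,8]$ for each child $c$, with $\sum_c u_c\xi_c=0$. Initially all $\xi_c$ are 0. The *share* of $c$ is $p_c=u_c(1+\xi_c)$, so the shares form a probability distribution. Define
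$$\psi(\xi)=216\int_0^\xi\frac{dt}{\varepsilon+t^2},\qquad \Psi(\xi)=216\int_0^\xi\frac{(1+t)\,dt}{\varepsilon+t^2}.$$
Both are $O(\sqrt h)$ in absolute value on $[-1,8]$.

Primes will denote values after a step, and $\delta X$ denotes $X'-X$. The operation UPDATE$(v)$ receives a *loss* $\ell_c\ge0$ from each child. It finds $\mu\ge0$ and new values $\xi'_c\in[-1,8]$ such that $\sum_c u_c\xi'_c=0$ and
$$\Delta(v)\bigl(\psi(\xi'_c)-\psi(\xi_c)\bigr)\ \ge\ \mu\,(1-\xi'_c/8)-\ell_c,\quad\text{with equality unless }\xi'_c=-1.\tag{1}$$
It then reports the loss
$$\ell_v=\sum_c p'_c\,\ell_c+\Delta(v)\sum_c|\delta p_c|.\tag{2}$$

**Lemma 2.2.** *UPDATE can always be performed. If every $\ell_c\le\ell$, then $\ell_v$ and every $\Delta(v)|\delta\xi_c|$ are $O(h\ell)$.*

**Proof.** For fixed $\mu$, the left side of (1) minus the right side is strictly increasing in $\xi'_c$, and is nonnegative at 8. Let $\xi'_c(\mu)$ be the least point of $[-1,8]$ at which it is nonnegative. This point satisfies (1) and is continuous in $\mu$. It is at most $\xi_c$ when $\mu=0$, and tends to 8 as $\mu\to\infty$. So $\sum_c u_c\xi'_c(\mu)=0$ for some $\mu$, and we take the least such $\mu$.

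By the mean value theorem, $216\,\delta\xi_c=\lambda_c\,\delta\psi(\xi_c)$ for some $\lambda_c\in[\varepsilon,65]$. Multiply (1) by $u_c\lambda_c$ and sum over $c$. The left side vanishes. The numbers $u_c(1-\xi'_c/8)$ are nonnegative and sum to 1, so $0\ge\varepsilon\mu-65\ell$. Thus $\mu\le65h\ell$.

By (1), $-\ell\le\Delta(v)\,\delta\psi(\xi_c)\le\frac98\mu$. The stated bounds follow. ∎

The next lemma compares the reported loss with a weighted sum of the children's losses. The factor lost is only $1+\varepsilon\beta_v$, although the potential is only of order $\sqrt h$.

**Lemma 2.3.** *For each inner node $v$ there is a function $\Phi_v(\sigma,\xi)$, defined for vectors $\sigma$ with all $\sigma_c\in[1,2]$, such that*
$$|\Phi_v|=O\bigl(\sqrt h\,\Delta(v)\bigr),\qquad \Bigl|\frac{\partial\Phi_v}{\partial\sigma_c}\Bigr|=O\bigl(\sqrt h\,\Delta(v)\,u_c\bigr).\tag{3}$$
*Moreover, fix $\sigma$ and put $\bar\sigma=\sum_c u_c\sigma_c$. Every UPDATE with all $|\delta\xi_c|\le\sqrt\varepsilon$ satisfies*
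$$\bar\sigma^2\,\ell_v\ \le\ (1+\varepsilon\beta_v)\sum_c u_c\sigma_c^2\,\ell_c+\delta\Phi_v.\tag{4}$$

**Proof.** Write $\Delta=\Delta(v)$, $\beta=\beta_v$ and $V=\sum_c u_c(\xi'_c)^2$. On $[-1,8]$ we have $\xi^2\le7\xi+8$, so $V\le8$.

We first bound the first term of (2). Multiply (1) by $p'_c=u_c(1+\xi'_c)$. This gives an equality for every $c$, since $p'_c=0$ when $\xi'_c=-1$. Whichever way $\xi_c$ moves, $\delta\Psi(\xi_c)\le(1+\xi'_c)\,\delta\psi(\xi_c)$. Summing over $c$ gives
$$\sum_c p'_c\ell_c\ \le\ \mu(1-V/8)-\Delta\sum_c u_c\,\delta\Psi(\xi_c).$$

For the second term, suppose $\delta\xi_c>0$. Then (1) is an equality, and its right side is at most $\frac98\mu$. Also $\varepsilon+t^2\le3(\varepsilon+(\xi'_c)^2)$ for $t\in[\xi_c,\xi'_c]$. Hence
$$\Delta\,\delta\xi_c\le\mu\,(\varepsilon+(\xi'_c)^2)/64.$$
Let $*$ be a fixed child with $u_*=1-\beta$, and let $S=\sum_{c\ne*}(\delta p_c)_+$. The changes in the shares sum to zero, so $(\delta p_*)_+\le\delta p_*+S$. Therefore
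$$\Delta\sum_c|\delta p_c|\ \le\ 4\Delta S+2\Delta\,\delta p_*\ \le\ \mu(\varepsilon\beta+V)/16+2\Delta\,\delta p_*.$$
Put $Q=\Delta\bigl(\sum_c u_c\Psi(\xi_c)-2p_*\bigr)$. Adding the two bounds and using $1-V/16\ge\frac12$ gives
$$\ell_v\ \le\ (1+\varepsilon\beta)\,\mu\,(1-V/16)-\delta Q.\tag{5}$$

Now let $W=\sum_c u_c(\sigma_c-\bar\sigma)^2$. By Cauchy–Schwarz,
$$\sum_c u_c\sigma_c^2\xi'_c=\sum_c u_c(\sigma_c^2-\bar\sigma^2)\xi'_c\le4\sqrt{WV}\le8W+V/2.$$
Since $\sum_c u_c\sigma_c^2=\bar\sigma^2+W$ and $\bar\sigma\ge1$, it follows that
$$\sum_c u_c\sigma_c^2(1-\xi'_c/8)\ge\bar\sigma^2(1-V/16).$$
Multiplying (1) by $u_c\sigma_c^2$ and summing therefore gives
$$\bar\sigma^2\mu(1-V/16)\ \le\ \sum_c u_c\sigma_c^2\ell_c+\Delta\sum_c u_c\sigma_c^2\,\delta\psi(\xi_c).\tag{6}$$
Inequalities (5) and (6) yield (4) with
$$\Phi_v=(1+\varepsilon\beta)\,\Delta\sum_c u_c\sigma_c^2\psi(\xi_c)-\bar\sigma^2Q.$$
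The bounds (3) follow from those on $\psi$ and $\Psi$. ∎

### 2.2 The algorithm

LEASE uses a parameter $A\ge1$, a constant multiple of $\sqrt h$ that is fixed in Lemma 2.4. It keeps the following state.

- Each node $v$ has a *clock*.
- A *lease* $(v,f)$ owns one copy of $f$. The copy is *assigned* to a terminal under $v$ in the block of $v$, and is stored on a machine under that terminal. When the lease ends, the copy is dropped.
- The *rent* paid by $(v,f)$ is $s(f)$ times the advance of $v$'s clock since the lease was granted. The lease *expires* when its rent reaches $A\,s(f)w(v)$.
- $m_v$ is the total size of the leases at $v$.
- The *load* of $v$ is $a_v=m_v+q_v$. Here the *quota* $q_v$ is 0 at the top of a block, and $q_c=p_c\,a_v$ for a child $c$ of an inner node $v$.
- Consider the leases at proper ancestors of $v$ in its block whose copies are assigned under $v$. The *excess* $e_v$ is their total size minus $q_v$.

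The excess is 0 at the top of a block, and $e_v=\sum_c e_c$ at an inner node. The copies assigned to a terminal $t$ have total size $a_t+e_t$.

The strategy is given in Figure 1. Its first three steps are bookkeeping. The caches change only in the last step.

> **LEASE.** After serving a request $(x,f)$:
>
> **RENEW.** End the lease for $f$ at an ancestor of $x$, if there is one. Grant $(x,f)$.
>
> **TICK.** While some terminal $t$ has $a_t>25k(t)$:
>
> 1. Set $\ell_t=\eta$, and give loss 0 to the other terminals of its block. Apply UPDATE to the inner nodes of the block, bottom-up. Advance the clock of each node $v$ of the block by $\ell_v$.
> 2. End each expired lease $(v,f')$ in turn. If $v$ has a parent and no lease for $f'$ remains under that parent, grant one at the parent and assign its copy to any permitted terminal.
>
> **BALANCE.** While some excess is greater than 2, take a highest such node $c$ and a sibling $c'$ with $e_{c'}<0$. Reassign one copy counted in $e_c$ to any terminal of the block under $c'$.
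>
> **STORE.** For each copy newly assigned to a terminal, choose a machine $y$ under that terminal to which at most $27k(y)$ of the layer's current copies have been allotted. Add all the new copies, then delete the obsolete ones.

*Figure 1: The strategy LEASE.*

The step size $\eta>0$ depends only on $b$, the hierarchy and the set of files. By Lemma 2.2 we can choose it so small that, in part 1 of a tick,

- every $\xi_c$ changes by at most $\sqrt\varepsilon$;
- the clock of each node $v$ advances by at most $w(v)$, for every file;
- every load changes by at most 1.

In particular, no lease $(v,f)$ pays more than $(A+1)s(f)w(v)$.

### 2.3 Analysis of the algorithm

By induction, no lease for a file lies under another lease for the same file. We use the following notation.

- A node $v$ is *covered* for $f$ if some lease for $f$ lies under $v$.
- $R$ is the total rent paid so far.
- $Z$ is the total price of OPT's entries so far.
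- $E$ is the sum of $s(f)w(v)$ over the expired leases $(v,f)$. Thus $E\le R/A$.

A lease at an internal node is granted only when a lease at a child expires. Hence
$$\sum_{\text{leases }(v,f)}s(f)\Delta(v)\le E.\tag{7}$$
Next, multiply (2) by $a'_v$ and sum over the inner nodes of a block. This shows that the rent paid in one tick at $t$ is
$$\sum_v m_v\ell_v=a'_t\,\eta+\sum_{v\text{ inner}}a'_v\,\Delta(v)\sum_{c}|\delta p_c|\ \ge\ 24\,k(t)\,\eta.\tag{8}$$
Here the primed loads are taken before any expired lease is ended.

We bound the rent in terms of OPT's cost, and then the cost of LEASE in terms of the rent.

**Lemma 2.4.** *For a suitable $A=\Theta(\sqrt h)$, at all times $R\le O(\sqrt h)\,Z+C_0$, where $C_0$ is independent of the request sequence.*

**Proof.** OPT's caches are fixed while LEASE processes a request. Call a lease $(v,f)$ *backed* as long as OPT has held a copy of $f$ under $v$ continuously since the grant. Each backed lease designates one such copy as its *witness*. When OPT deletes the witness, the nearest remaining copy under $v$ replaces it, if there is one.

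*Unbacked leases.* Call the last request for $f$ under $v$ before the grant of $(v,f)$ the *origin* of that lease. Distinct leases at $(v,f)$ have distinct origins. For a machine this is immediate. For an internal node, no child is covered after the grant until $f$ is next requested under $v$.

That next request ends the lease, if it still exists. So if the lease is ever unbacked, OPT has an exit at $(v,f)$ between the origin and the next such request. These exits are distinct. By Lemma 2.1, leases pay at most $(A+1)Z$ in total while unbacked.

*Backed leases.* Let $y_v$ be the total size of the backed leases at $v$. Let $z_v$ be the total size of the backed leases that lie at ancestors of $v$ in its block and have witnesses under $v$. These witnesses are distinct copies held by OPT, so $z_v\le k(v)$.

For a child $c$ of an inner node $v$, put
$$\sigma_c=1+\frac{z_c-y_c}{k(c)}\in[1,2].$$
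Then $\bar\sigma=1+z_v/k(v)$. Define
$$M_v=k(v)\Bigl(1+\frac{z_v}{k(v)}\Bigr)^2,\qquad N_v=k(v)\Bigl(1+\frac{z_v-y_v}{k(v)}\Bigr)^2.$$
We have $M_v-N_v\ge2y_v$ and $M_v\le4k(v)$.

Let $\gamma_v$ be the product of $1+\varepsilon\beta$ over the proper ancestors of $v$ in its block. Their values of $\beta$ sum to less than $h$, so $1\le\gamma_v<3$. Let $\Phi=\sum_{v\text{ inner}}\gamma_vk(v)\Phi_v$, summed over all blocks. Multiplying (4) by $\gamma_vk(v)$ gives
$$\gamma_vM_v\ell_v\le\sum_c\gamma_cN_c\ell_c+\gamma_vk(v)\,\delta\Phi_v.$$
For a tick at $t$, sum this over the inner nodes of the block and add $\gamma_tM_t\eta$ to both sides. The result is
$$2\sum_v y_v\ell_v\ \le\ \gamma_tM_t\,\eta+\delta\Phi\ \le\ 12\,k(t)\,\eta+\delta\Phi.$$
By (8), the backed leases therefore pay at most a quarter of the tick's rent, plus $\delta\Phi/2$.

*Other changes in $\Phi$.* By (3), changing $\sigma_c$ by $s/k(c)$ changes $\Phi$ by $O(\sqrt h\,s\,w(c))$. Weights decrease geometrically. So when a lease $(v,f)$ starts or stops being counted as backed, $\Phi$ changes by $O(\sqrt h\,s(f)\Delta(v))$. This happens at most twice per lease. By (7), the total is $O(\sqrt h\,E)$.

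When a witness is replaced, let $v$ be the lowest common ancestor of the old and new witnesses. Only two paths below $v$ are affected, so $\Phi$ changes by $O(\sqrt h\,s(f)\Delta(v))$. The new witness is a nearest copy, so OPT has just had an exit at a child of $v$, of price $s(f)\Delta(v)$. Each copy witnesses at most one lease. These changes therefore total $O(\sqrt h\,Z)$.

Finally, $|\Phi|$ is bounded independently of the requests. Thus, for an absolute constant $C\ge1$,
$$R\le(A+1)Z+R/4+C\sqrt h\,(Z+R/A)+\text{constant}.$$
Taking $A=4C\sqrt h$ proves the lemma. ∎

Each tick adds at least $24\eta$ to $R$, so Lemma 2.4 also shows that the TICK loop ends.

**Lemma 2.5.** *BALANCE and STORE can be performed. LEASE has blowup $b$, and its cost is $O(R+Z)$.*

**Proof.** *Balancing.* The parent of the node $c$ chosen in BALANCE has excess at most 2. So some sibling of $c$ has negative excess. Since $e_c>0$, there is a copy to reassign. Charge $s\,w(c)$ for reassigning a copy of size $s$. Let
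$$\Theta=\sum_c w(c)\,(e_c-1)_+,$$
where $c$ ranges over the children of inner nodes.

Because $s\le1$, a reassignment lowers the term of $c$ by $s\,w(c)$ and leaves the term of $c'$ at zero. It raises the terms below $c'$ by at most $s\,w(c)/3$ in total, and raises no others. So $\Theta$ falls by at least two thirds of the charge. In particular, the loop ends.

Outside BALANCE, $\Theta$ can rise in two ways. Assigning the copy of a new lease $(v,f)$ adds at most $\frac43s(f)\Delta(v)$. A change of quotas adds at most $Y=\sum_c w(c)|\delta q_c|$. To bound $Y$, use
$$\delta q_c=a'_v\,\delta p_c+p_c\,(\delta m_v+\delta q_v)$$
and $\Delta(v)\le w(v)/4$. These give
$$Y\le\sum_{v\text{ inner}}\Delta(v)\Bigl(a'_v\sum_c|\delta p_c|+|\delta m_v|\Bigr)+Y/4.$$
By (7) and (8), the values of $Y$ sum to at most $\frac43(R+2E)$. So the charges for reassignments total $O(R)$.

*Space.* After BALANCE, the copies assigned to a terminal $t$ have total size at most $25k(t)+2\le27k(t)$. The machine required by STORE therefore exists, and each layer uses at most $28k(y)$ on machine $y$. The old and new contents together use at most $56g\,k(y)\le b\,k(y)$.

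*Requests.* A request $(x,f)$ is free if $x$ is covered. Otherwise it costs at most $s(f)w(u)$, where $u$ is the highest uncovered ancestor of $x$. The request then covers $u$.

A node becomes uncovered only when a lease at that node expires. So each covering of $u$ for $f$, except the first, follows its own expiry at $(u,f)$. By the time of the first covering, OPT has had an entry at $(u,f)$. Requests therefore cost at most $E+Z$ in total.

*Copies.* Imagine carrying out each grant and reassignment at once, ignoring capacities. At its last assignment during a request, let each copy go to the machine chosen by STORE. In this run, RENEW costs no more than the requests do. The other grants cost at most $E$, by (7), and the reassignments cost at most their charges.

The real STORE step adds all its copies before deleting any. Its cost is thus at most the total price of the pairs $(v,f)$ present after it but not before. Each such pair has an entry in the imagined run. Lemma 2.1 now bounds the cost of all STORE steps by $O(R+Z)$. ∎

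By Lemma 2.1, $Z$ is at most $4/3$ times OPT's cost. Also $h\le1+112D/b$. Lemmas 2.4 and 2.5 give the upper bound.

**Theorem 2.6.** *For every hierarchy and every $b\ge56$, LEASE has blowup $b$ and is $O(1+\sqrt{D/b})$-competitive.*

### 2.4 Writes and general networks

In distributed paging [BFR95], the machines form an arbitrary metric space and files have size 1. Every file must have at least one copy at all times, starting from a common initial placement that respects the capacities.

- A read costs the distance to the nearest copy.
- A write costs the least weight of a tree connecting the writer to all copies.
- Adding a copy costs $P\ge1$ times the distance to the nearest copy.

**Corollary 2.7.** *Let $b\ge56$ and $H=\ln\bigl(\sum_xk(x)/\min_xk(x)\bigr)$. Distributed paging on $n\ge2$ machines has a randomized strategy with blowup $b$ and ratio $O\bigl((1+\sqrt{H/b})\log n\bigr)$.*

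**Proof.** First suppose that the metric is a hierarchy and that $P=1$. Start with a root lease for each file, and let root leases never expire. Treat a write as a request, but in RENEW end all existing leases for the file. The initial placement contributes only additive constants. Lemma 2.1's upper bound on OPT's entries still holds, because a write costs at least the distance to the nearest copy.

Root leases are always backed, so the proof of Lemma 2.4 applies. In Lemma 2.5, only the bound on the cost of requests needs a new argument.

Consider a write at $x$, and let $U$ be the set of covered nodes that are not ancestors of $x$. For each $v\in U$, choose the copy of a lease under $v$. Join it to the copy chosen for the parent of $v$, or to $x$ if that parent is not in $U$. These edges weigh at most $\sum_{v\in U}w(v)$. They reach every copy, except possibly one whose lease is at an ancestor of $x$. That copy is within the distance already charged for a read at $x$. The write uncovers all of $U$. It therefore suffices to bound the sum of $w(v)$ over all events in which a non-root node $v$ becomes covered.

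The only new case is a covering of $v$ after a write outside $v$ has uncovered it. Either OPT has an entry at $v$ after that write and no later than the covering, or OPT held a copy under $v$ during the write. In the latter case, OPT's tree for the write has an edge leaving the subtree of $v$. An edge of length $L$ leaves subtrees whose weights sum to at most $\frac83L$. So these coverings add only a constant multiple of OPT's cost, and the ratio is $O(1+\sqrt{H/b})$.

For general $P$, pass each request to this strategy independently with probability $1/P$. Serve the other requests without changing the caches. The placement before a request is independent of whether that request is sampled. Hence the expected cost is $P$ times the expected cost on the sample, measured with $P=1$. In that measure, following OPT's placements on the sample costs $1/P$ times OPT's cost in expectation. So the ratio is preserved.

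Finally, every $n$-point metric has a random hierarchy whose distances are never smaller, and in which each distance is stretched by $O(\log n)$ in expectation [FRT04]. Following Bartal [Bar96], run the strategy on this hierarchy. Its true cost is at most its cost in the hierarchy, and OPT's expected cost grows by a factor of $O(\log n)$. ∎

## 3 The Lower Bound

We may assume that $b$ is an integer and that $d\ge1400b$, since otherwise the claimed bound is a constant. The instance is as follows.

- The hierarchy is a complete binary tree of height $d$. Put $\Lambda=d^2$. A node at height $j\ge1$ has diameter $\Lambda^j$. Every file has size 1 and penalty $\Lambda^{d+1}$. So a node at height $j$ has weight $w_j=\Lambda^{j+1}$.
- Every machine has capacity $k$. The finitely many file counts below are rational multiples of $k$, and we choose $k$ to make them integers.
- Put $\rho=2b/d$. The files form disjoint *classes* $G_1,\dots,G_d$, with $|G_i|=\rho k2^i$.
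- Time runs in steps $0,1,2,\dots$. Put $\tau_j=(2\Lambda)^j$. A *$j$-period* is a sequence of $\tau_j$ steps beginning at a multiple of $\tau_j$.
- For $0\le j<d$, each $j$-period has an independent fair bit. The root is *hot*. The hot node at height $j$ is the child of the hot node at height $j+1$ selected by the bit of the current $j$-period.
- At the first step of each $(i-1)$-period, independently with probability $1/(2\Lambda)$, the hot machine requests every file of $G_i$. This happens once per $\tau_i$ steps on average.

The sequence stops after a large multiple of $\tau_d$ steps. We measure cost in the unit $U=\rho k\Lambda$, which satisfies
$$\rho k2^j\,w_j=U\tau_j\quad\text{for all }j.\tag{9}$$

The proof has two parts. Lemma 3.1 shows that an on-line strategy pays $\Omega(U)$ per level per step. Lemmas 3.2 and 3.3 show that OPT pays only an $O(\sqrt{b/d})$ fraction of this.

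**Lemma 3.1.** *Every on-line strategy with blowup $b$ has expected cost at least $\frac3{16}Ud$ per step.*

**Proof.** Let $n_j$ be the expected number of entries per step at nodes of height $j$. The *density* of a set of files at such a node is the number of them cached under it, divided by $k2^j$. Let $\alpha_j$ be the expected density of $G_j\cup\dots\cup G_d$ at the hot node of height $j$, at the start of a uniformly random $(j-1)$-period. Put $\alpha_{d+1}=0$. Clearly $\alpha_1\le b$.

First consider $G_{j+1}\cup\dots\cup G_d$, for $j<d$. The density of a set at a node is at most the average of its densities at the two children. At the start of a $j$-period, the new bit is independent of the caches and of the higher bits. So, averaged over $j$-periods, these classes start with expected density at least $\alpha_{j+1}$ at the hot node of height $j$. During the period this density falls only through exits. By Lemma 2.1, a random $j$-period has at most $\tau_jn_j$ exits at height $j$ in expectation.

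Now consider $G_j$. A file of $G_j$ that is missing from the hot node at the start of a $(j-1)$-period causes an entry there with probability at least $1/(2\Lambda)$. So the average number missing is at most $2\Lambda\tau_{j-1}n_j=\tau_jn_j$.

Combining the two estimates with (9) gives
$$\alpha_j\ \ge\ \alpha_{j+1}+\rho-\frac{2\tau_jn_j}{k2^j}\ =\ \alpha_{j+1}+\rho-\frac{2\rho\,w_jn_j}{U}.$$
Summing over $j=1,\dots,d$ gives $\sum_jw_jn_j\ge U(d-b/\rho)/2=Ud/4$. Lemma 2.1 completes the proof. ∎

We now describe an off-line strategy. Let $J\ge0$ be the largest integer with $1400\,b\,4^J\le d$. Put
$$m=1+\sum_{a=0}^J64\cdot4^a\le86\cdot4^J.$$

Class $G_i$ is stored under the hot node of height $\min\{i+J+1,d\}$. Each node of height $i$ under that node holds one copy of every file of $G_i$. These copies are spread evenly over its machines, unless the node is hot and $i\ge m$.

In that case, for $i-m\le j\le i$, the hot node at height $j$ holds $2\theta_j\,\rho k2^j$ files of $G_i$. For $j<i$, its sibling holds the rest of the parent's files, spread evenly. The numbers $\theta_j$ depend on $i$ and on the step, as follows.

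- $\theta_i=\frac12$ and $\theta_{i-m}=0$.
- The heights $i-1,\dots,i-m+1$ are divided, from the top, into *groups* $J,J-1,\dots,0$. Group $a$ has $64\cdot4^a$ heights.
- For a height $j$ in group $a$, put $T=4^a$ and $\kappa=1/(8\sqrt T)$. Divide the $j$-periods into *runs* of $T$ consecutive periods. Each run has a majority bit, with ties broken in a fixed way. Put
$$\theta_j=\theta_{j+1}\mp\kappa\,\theta_{j+1}(1-\theta_{j+1}),$$
with the minus sign when the current bit equals the majority bit of its run.

Thus the child on the majority side always gets the smaller part, whether or not it is hot. Also $0<\theta_j<1$ for $j>i-m$.

**Lemma 3.2.** *At every step, $\mathbb E\,\theta_{j+1}\le4^{a-J}$ for each height $j$ in group $a$, and $\mathbb E\,\theta_{i-m+1}\le4^{-J-1}$.*

**Proof.** Let $S$ be a sum of $T$ independent random signs. Since $\mathbb ES^2=T$ and $\mathbb ES^4\le3T^2$, Hölder's inequality gives $\mathbb E|S|\ge\sqrt{T/3}$. By symmetry, each bit of a run equals the majority bit with probability $(1+\nu)/2$, where $\nu=\mathbb E|S|/T\ge1/(2\sqrt T)$. These events are independent at different heights.

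Consider the odds $o_j=\theta_j/(1-\theta_j)$, so that $o_i=1$. The ratio $o_j/o_{j+1}$ is
$$1-\frac{\kappa}{1+\kappa\theta_{j+1}}\le1-\kappa+2\kappa^2\qquad\text{or}\qquad1+\frac{\kappa}{1-\kappa\theta_{j+1}}\le1+\kappa+2\kappa^2,$$
for the minus and plus signs respectively. Hence
$$\mathbb E\,o_j\le(1-\nu\kappa+2\kappa^2)\,\mathbb E\,o_{j+1}\le\Bigl(1-\frac1{32T}\Bigr)\mathbb E\,o_{j+1}.$$
A group has $64T$ heights, so it multiplies the expected odds by at most $e^{-2}<\frac14$. The lemma follows because $\theta_j\le o_j$. ∎

**Lemma 3.3.** *These placements can be maintained within capacity $k$. Apart from the initial placement, the expected cost is at most $68\cdot2^{-J}\,Ud$ per step.*

**Proof.** A machine holds at most $4\rho k$ files of each class. The hot machine holds files of $G_i$ only for $i<m$. A machine under the sibling of the hot node at height $j$ holds them only for $j-J\le i\le j+m$. So every machine holds at most
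$$4\rho k(m+J+1)\le\frac{8b}{d}\cdot87\cdot4^J\,k\le k/2$$
files. We can therefore change placements by adding all new copies before deleting any.

Each file of $G_i$ is within distance $\Lambda^i$ of the hot machine. So requests cost at most $\sum_i|G_i|\Lambda^i/\tau_i=dU/\Lambda\le U$ per step in expectation.

Now consider a step $t>0$. Let $j<d$ be the largest height such that $\tau_j$ divides $t$. For each $j$, such steps make up at most a $1/\tau_j$ fraction of all steps. All changes take place under the hot node at height $j+1$. We keep the set of files cached under that node unchanged, and move as few files as possible between its two children.

Call a new copy *far* if it is the first copy of its file under its ancestor at height $j$. A far copy costs at most $w_j$. There are at most $k2^{j+1}$ other new copies, each costing at most $\Lambda^j$, for a total of $2k\tau_j$. Summed over $j$, these other copies cost at most $2kd=U/b\le U$ per step.

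It remains to count the far copies of each class $G_i$. There are three cases in which any occur.

1. *$j\ge i+J+1$.* There are at most $|G_i|$ far copies. By (9) they cost at most $2^{i-j}U\tau_j$. Summed over $j$, this is at most $2^{-J}U$ per step.

2. *$i\ge m$ and $j$ lies in group $a$.* The numbers of files in the two children change only when a new run begins. At most $4\kappa\theta_{j+1}\,\rho k2^j$ files then move. By (9) and Lemma 3.2, the expected cost per step is at most
$$4\kappa\,4^{a-J}\,U/T=\tfrac12\,2^{-a}4^{-J}U.$$
Summing over the $64\cdot4^a$ heights of the group, and then over $a$, gives at most $64\cdot2^{-J}U$.

3. *$i\ge m$ and $j=i-m$.* At most $4\theta_{j+1}\,\rho k2^j$ files move. By Lemma 3.2, the expected cost per step is at most $4^{-J}U$.

If $i\le j\le i+J$, both children already hold all of $G_i$. In the remaining cases the number of files in each child is unchanged. Neither situation needs a far copy.

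The total is at most $66\cdot2^{-J}Ud+2U$ per step. This proves the lemma, since $2^J\le d$. ∎

Let the number of steps grow, so that the initial placement and any additive constant become negligible. Lemmas 3.1 and 3.3 then force a ratio of $\Omega(2^J)$. By the choice of $J$, we have $2^J>\sqrt{d/(5600b)}$.

**Theorem 3.4.** *For all $b\ge1$ and $d\ge1$ there is a binary hierarchy of depth $d$, with equal capacities and unit files, on which every randomized on-line strategy with blowup $b$ has competitive ratio $\Omega(1+\sqrt{d/b})$.*

Theorems 2.6 and 3.4 together determine the trade-off.

**Corollary 3.5.** *Let $b\ge56$. The optimal competitive ratio with blowup $b$ is $\Theta(1+\sqrt{d/b})$ over hierarchies of depth $d$. It is $\Theta(1+\sqrt{(\log n)/b})$ over hierarchies with at most $n$ equal caches. Both statements hold with or without randomization.*

## 4 Concluding Remarks

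We have not tried to minimize the constant 56. Some blowup is needed for a ratio independent of the capacities, since a single machine already contains a paging problem. It would be interesting to know whether any fixed blowup greater than 1 gives ratio $O(\sqrt d)$.

LEASE is centralized and takes many small steps in real arithmetic. We make no claim about its running time. An efficient distributed version would have to avoid updating a whole path for every tick.

For general networks, a ratio of $\Omega(\log n)$ is unavoidable even with unlimited memory [BFR95]. For equal capacities, Corollary 2.7 matches this with blowup $O(\log n)$, and comes within a factor $O(\sqrt{\log n})$ with constant blowup. We do not know whether the loss from embedding and the loss from scarce memory must multiply.
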